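\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsthm,amsmath,amssymb,paralist,cite}

\theoremstyle{plain}\newtheorem{thm}{Theorem}
\theoremstyle{definition}\newtheorem{defn}{Definition}
\theoremstyle{plain}\newtheorem{cor}{Corollary}
\theoremstyle{remark}\newtheorem{ex}{Example}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Distributed Functional Scalar Quantization\\ by Cell Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distributed functional scalar quantization (DFSQ) concerns the error made in computing a function from separately quantized arguments. Sun, Misra, and Goyal gave the high-resolution limit of this error when the decoder evaluates the function at cell midpoints. We derive their formula from one averaging identity, the definition of the derivative, and Fatou's lemma, in all dimensions at once and without second derivatives. The statement in their 2012 preprint needs a correction: two facts that its proof infers from the hypotheses do not follow from them, and without either fact the formula can fail. We prove the theorem with these two facts assumed and the other hypotheses weakened. The same identity determines exactly when the formula holds. It also gives a directly checkable sufficient condition, which covers the functional quantizers in all four of their examples.
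\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{M}{easurements} in a sensor network are often collected only so that some function of them can be computed. In the model studied here, each coordinate of a random vector $X=(X_1,\ldots,X_N)$ passes through its own scalar quantizer, and a decoder estimates $g(X)$ from the results.

Misra, Goyal, and Varshney~\cite{MGV} found the high-resolution error of this system for bounded sources and the conditional-mean decoder. The main theorem of Sun, Misra, and Goyal~\cite[Theorem~2]{SMG} asserts the same formula for possibly unbounded sources and the decoder that applies $g$ to the quantized vector. Their proof expands $g$ about every codeword, splits the squared error into three sums, and analyzes each with mean-value theorems and remainder bounds.

We give a shorter route. An exact identity makes the position within a cell a separate variable of integration. The integrand then has a pointwise limit, and integrating that limit gives the formula. The whole argument is Appendix~\ref{app:mv}.

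Read literally, Theorems~1 and~2 of~\cite{SMG} are false, so we cannot prove them word for word. Their proofs take integrability to imply convergence of Riemann sums over a growing domain. The multivariate proof also takes a tail condition on individual lines to control the whole overload region. We give a counterexample to each inference, and we state these two hypotheses in the form in which the proofs use them. We also give a necessary and sufficient condition, so that every instance in which the original statement is true is accounted for.

Sec.~\ref{sec:prelim} fixes notation and recalls earlier results. Sec.~\ref{sec:uv} and~\ref{sec:mv} state the theorems, Sec.~\ref{sec:examples} contains applications and the counterexamples, and Sec.~\ref{sec:summary} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Previous Work}

For $N=1$ and $g(x)=x$ the formula is Bennett's integral~\cite{Bennett}, made rigorous under various conditions in~\cite{BW,CG,Linder}. The closest precedent for our method is the work of Linder~\cite{Linder}, followed in~\cite{KL}. From that line of work we take the idea of passing to the limit in cellwise constant approximations by dominated convergence. Corollary~\ref{cor:env} is likewise modeled on Linder's tail condition on the compander. The description of fine quantization errors as locally uniform and uncorrelated is also well established~\cite{LN,VZ,Shykula}.

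Companding for locally quadratic distortion measures is analyzed in~\cite{LZZ}. Recently, Ang, Kim, and Pilanci~\cite{AKP} treated $g(x_1,x_2)=x_1x_2$ using cellwise Taylor expansions and separate estimates of the mixed terms.

Our references to~\cite{SMG} are to the June 2012 text. As we recall it, the journal version~\cite{SMGj} revises the hypotheses along the lines of~\cite{Linder}. We did not have that text, and we do not claim that our counterexamples apply to it.

\subsection{High-resolution Scalar Quantization}

A \emph{point density} is a probability density $\lambda$ on $\mathbb{R}$, and its distribution function $c$ is the \emph{compressor}. We require $\lambda>0$ almost everywhere on the open interval $\{0<c<1\}$, so $c$ has a continuous inverse on $(0,1)$. The $K$-level quantizer, $K\ge3$, has thresholds $p_k=c^{-1}(k/K)$ for $1\le k\le K-1$. It maps each \emph{granular} cell $(p_k,p_{k+1}]$ to its midpoint. It maps the \emph{overload} cells $(-\infty,p_1]$ and $(p_{K-1},\infty)$ to $p_1$ and $p_{K-1}$.

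Coordinate $n$ has point density $\lambda_n$, compressor $c_n$, and $K_n$ levels. Limits are along any sequence $\kappa\to\infty$ with $K_n/\kappa\to\alpha_n>0$; for $N=1$ we take $\kappa=K$. We write $Q$ for the product quantizer and $S_\kappa$ for the union of its cells that are granular in every coordinate. For $x\in S_\kappa$, the cell of $x$ has side lengths $\Delta_1(x),\ldots,\Delta_N(x)$. Each point of the open box
\[
S=\{x:0<c_n(x_n)<1\text{ for all }n\}
\]
lies in $S_\kappa$ for all large $\kappa$.

\subsection{Functional Scalar Quantization}
\label{sec:prelim:fsq}

Let $X$ have density $f$, and let $g:S\to\mathbb{R}$ be measurable, with partial derivatives $g_n$ where these exist.

\begin{defn}
The system is \emph{admissible} if $X\in S$ almost surely and, at almost every point of $S$, $f$ is continuous and $g$ is differentiable. Its error and functional mean-squared error (fMSE) are
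\[
e(x)=g(x)-g(Q(x)),\qquad D_\kappa=\E[e(X)^2].
\]
Its $n$th \emph{sensitivity profile}~\cite{MGV} is $\gamma_n(t)=(\E[g_n(X)^2\mid X_n=t])^{1/2}$.
\end{defn}

The formula in question is
\begin{equation}
\label{eq:main}
\lim_{\kappa\to\infty}\kappa^2D_\kappa=L,\qquad\text{where}\quad
L=\sum_{n=1}^N\frac{1}{12\alpha_n^2}\E\left[\left(\frac{\gamma_n(X_n)}{\lambda_n(X_n)}\right)^2\right].
\end{equation}
In~\cite{SMG} it is asserted for smooth compressors under the following conditions.
\begin{asparaenum}[MF1$'$.]
\item On every granular region, $f$ is continuous and positive.
\item The first and second partial derivatives of $g$ exist there and share a uniform bound.
\item The functions $f_{X_i,X_j}\gamma_i^m/(\lambda_i\lambda_j)$, $m=0,1,2$, are Riemann integrable there.
\item For each $n$, the restrictions of $f$ and $g$ to any line parallel to the $n$th axis satisfy
\begin{equation}
\label{eq:tail}
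\int_b^\infty|g(t)-g(b)|^2f(t)\,dt=o\big((1-c_n(b))^2\big)\quad\text{as }c_n(b)\uparrow1,
\end{equation}
together with the mirror-image condition on the left.
\end{asparaenum}
For $N=1$, \cite[Theorem~1]{SMG} uses the functions $f|g'|^{2-m}/\lambda^{2+m}$ in the third condition instead.

Every such system is admissible. Indeed, MF2$'$ makes $g$ continuously differentiable and Lipschitz on $S$. The expression for $L$ presupposes $\lambda_n(X_n)>0$ almost surely. This puts $X$ in $S$ and, by MF1$'$, makes each $\lambda_n$ positive almost everywhere there.

The third condition enters the proofs in~\cite{SMG} through Riemann sums over the granular cells. Put
\[
\Sigma_{n,r}(\kappa)=\E\big[(K_n\Delta_n(X))^r;\,X\in S_\kappa\big].
\]
For continuous $f$ and $\lambda_n$, the mean-value theorem writes this as $\sum_s f(v_s)\lambda_n^{-r}(w_{s,n})\vol(s)$, with points $v_s,w_s$ in each granular cell $s$. Thus $\Sigma_{n,r}$ is the Riemann sum for $\int f/\lambda_n^r$ in the sense of~\cite{SMG}.

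\subsection{Main Contributions of Paper}

The principal contribution is the short proof of Theorem~\ref{thm:mv}, the corrected main theorem of~\cite{SMG}. The univariate theorem follows from it. A few more lines give the exact range of validity of~\eqref{eq:main} and the asymptotic optimality of the midpoint decoder (Theorem~\ref{thm:exact}). They also give sufficient conditions that refer only to $f$, $g$, and the $\lambda_n$ (Corollaries~\ref{cor:env} and~\ref{cor:reg}).

\section{Univariate Functional Quantization}
\label{sec:uv}

For a single source we impose four conditions.
\begin{asparaenum}[U1.]
\item The system is admissible.
\item The function $g$ is Lipschitz on $S$.
\item The Riemann sums $\Sigma_{1,4}(K)$ for $\int f/\lambda^4$ are bounded in $K$.
\item The tail condition~\eqref{eq:tail} and its mirror image hold.
\end{asparaenum}

\begin{thm}
\label{thm:uv}
Under U1--U4,
\[
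\lim_{K\to\infty}K^2D_K=\frac1{12}\E\left[\left(\frac{g'(X)}{\lambda(X)}\right)^2\right].
\]
\end{thm}

\begin{IEEEproof}
The proof is in Appendix~\ref{app:uv}.
\end{IEEEproof}

\subsection{Remarks}

\begin{asparaenum}[1.]
\item Conditions U1 and U2 are weaker than their counterparts in~\cite{SMG}, and U4 is unchanged.
\item Condition U3 is the bound behind the assertion in~\cite[Appendix~A]{SMG} that remainder term (C) is of order $K^{-2}$. Integrability of $f/\lambda^4$, even over all of $\mathbb{R}$, cannot replace it (Example~\ref{ex:sum}).
\end{asparaenum}

\section{Multivariate Functional Quantization}
\label{sec:mv}

For $N$ possibly dependent sources the conditions are as follows.
\begin{asparaenum}[M1.]
\item The system is admissible.
\item There is a constant $C$ with $|g(x)-g(x')|\le C\|x-x'\|_2$ on $S$.
\item For each $n$, the Riemann sums $\Sigma_{n,2}(\kappa)$ converge to $\int_S f/\lambda_n^2$, and this integral is finite.
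\item The overload distortion satisfies $\E[e(X)^2;\,X\notin S_\kappa]=o(\kappa^{-2})$.
\end{asparaenum}

\begin{thm}
\label{thm:mv}
Under M1--M4, the limit~\eqref{eq:main} holds.
\end{thm}

\begin{IEEEproof}
The proof is in Appendix~\ref{app:mv}.
\end{IEEEproof}

\subsection{Remarks}

\begin{asparaenum}[1.]
\item Conditions M1 and M2 follow from the hypotheses of~\cite{SMG}, as shown in Sec.~\ref{sec:prelim:fsq}.
\item Conditions M3 and M4 are what~\cite[Appendix~B]{SMG} takes from MF3$'$ and MF4$'$ without further argument. That proof replaces Riemann sums by their integrals by appeal to MF3$'$; M3 is the case $i=j$, $m=0$, which arises in its remainder term $C$. It discards the overload cells by appeal to MF4$'$, which is M4. Examples~\ref{ex:sum} and~\ref{ex:overload} show that neither condition follows from MF1$'$--MF4$'$, even when the other is granted.
\item Two further steps of that proof are not needed. One is the informal removal of cross terms, which here integrate to exactly zero. The other is the premise that the longest granular cell shrinks to zero, which already fails for a Laplacian point density.
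\item The vector-valued version~\cite[Corollary~1]{SMG} follows, with the same correction, by summing over the components of $g$.
\end{asparaenum}

\subsection{Exact Range of Validity and Optimality of the Simple Decoder}

The next result needs only admissibility, so it applies to every system that satisfies MF1$'$--MF4$'$. Define
\[
\eta=\lim_{T\to\infty}\limsup_{\kappa\to\infty}\E\big[(\kappa^2e(X)^2-T)^+\big]\in[0,\infty].
\]
This is the part of the scaled fMSE carried by rare, very large errors.

\begin{thm}
\label{thm:exact}
Under M1 alone, any sequence of decoders $\hat g_\kappa$ satisfies
\begin{equation}
\label{eq:lower}
\liminf_{\kappa\to\infty}\kappa^2\E\big[|g(X)-\hat g_\kappa(Q(X))|^2\big]\ge L,
\end{equation}
and $\limsup_{\kappa\to\infty}\kappa^2D_\kappa=L+\eta$. Hence~\eqref{eq:main} holds if and only if $\eta=0$ or $L=\infty$.
\end{thm}

In particular, whenever~\eqref{eq:main} holds, the conditional-mean decoder has the same limit as the midpoint decoder.

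\subsection{Directly Checkable Conditions}

For $x\in S$, define the box $B(x)=\prod_nB_n(x_n)$ by
\[
B_n(x_n)=\big\{t:\ c_n(t)\ge\tfrac12c_n(x_n),\ \ 1-c_n(t)\ge\tfrac12(1-c_n(x_n))\big\}.
\]
Across a granular cell, $c_n$ and $1-c_n$ each vary by a factor of at most two. So $B_n(x_n)$ contains the cell of $x_n$ if that cell is granular. If it is an overload cell, its codeword lies between $x_n$ and $c_n^{-1}(1/2)$, and both of these belong to $B_n(x_n)$. Therefore $Q(x)\in B(x)$ at every resolution.

\begin{cor}
\label{cor:env}
Assume M1, and suppose there is a function $W$ with $\E[W(X)^2]<\infty$ such that
\begin{equation}
\label{eq:env}
|g(x)-g(t)|\le W(x)\sum_{n=1}^N|c_n(x_n)-c_n(t_n)|
\end{equation}
for almost every $x\in S$ and all $t\in B(x)$. Then~\eqref{eq:main} holds with $L<\infty$.
\end{cor}

\begin{cor}
\label{cor:reg}
Assume M1, M2, and $\E[\lambda_n^{-2}(X_n)]<\infty$ for all $n$. Suppose that for some constant $A$,
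\begin{equation}
\label{eq:reg}
\frac1{\lambda_n(t)}\le A\left(1+\frac1{\lambda_n(x_n)}\right)\quad\text{for all }n,\ x\in S,\ t\in B_n(x_n).
\end{equation}
Then~\eqref{eq:main} holds.
\end{cor}

Theorem~\ref{thm:exact} and both corollaries are proved in Appendix~\ref{app:exact}.

Condition~\eqref{eq:reg} holds for point densities bounded below on a bounded support. It also holds for Laplacian, Cauchy, and Gaussian point densities. To see this, put $d=\min(c,1-c)$, so that $d(t)\ge d(x)/2$ on $B(x)$. In the three cases $1/\lambda$ is within constant factors of $d^{-1}$, $d^{-2}$, and $d^{-1}(\ln(1/d))^{-1/2}$, respectively. For all these point densities the original statement is therefore true once the integrals in MF3$'$ are finite over the whole support, and MF4$'$ is not needed.

\section{Examples}
\label{sec:examples}

\subsection{Examples Where the Formula Holds}

Each example in~\cite{SMG} has an unbounded gradient or a point of nondifferentiability, so none satisfies MF2$'$ with a uniform constant. Corollary~\ref{cor:env} handles all of them, with the fixed-rate designs $\lambda_n\propto(\gamma_n^2f_{X_n})^{1/3}$ used there. We write $\asymp$ for equality up to constant factors.

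\begin{ex}
Let the $X_n$ be independent standard normal variables and $g(x)=\sum_nx_n^2$, as in~\cite[Examples~1 and~3]{SMG}. Then $\lambda(t)\propto|t|^{2/3}e^{-t^2/6}$ and $d(t)\asymp(1+|t|)^{-1/3}e^{-t^2/6}$. Hence $2|t|\le A\lambda(t)/d(t)$ for some $A$. Integrating gives~\eqref{eq:env} with $W(x)=2A\max_n1/d(x_n)$, and $\E[W(X)^2]<\infty$.
\end{ex}

\begin{ex}
Let $X$ be standard Cauchy and $g(x)=e^{-|x|}$, as in~\cite[Example~2]{SMG}. The ratio $|g'|/\lambda\propto e^{-|x|/3}(1+x^2)^{1/3}$ is bounded, so~\eqref{eq:env} holds with constant $W$.
\end{ex}

\begin{ex}
Let the $X_n$ be independent unit exponentials and $g(x)=\min_nx_n$. In~\cite[Example~4]{SMG} the formula is supported by simulation and left unproved. Here $1-c(t)=e^{-Nt/3}$ and $g(x)=c^{-1}(\min_nc(x_n))$, with $(c^{-1})'(v)=3/(N(1-v))$. For $t\in B(x)$ we have $1-\min_nc(t_n)\ge\frac12e^{-Ng(x)/3}$. So~\eqref{eq:env} holds with $W=(6/N)e^{Ng/3}$. Since $g(X)$ is exponential with rate $N$, $\E[W(X)^2]$ is finite. We conclude that
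\[
\lim_{\kappa\to\infty}\kappa^2D_\kappa=\frac{9}{4N^3}\sum_{n=1}^N\alpha_n^{-2}.
\]
\end{ex}

\subsection{Examples Where the Formula Fails}

Both systems below satisfy MF1$'$--MF4$'$, with the integrals in MF3$'$ finite over the whole space. In both, $L<\infty$.

\begin{ex}[M3 cannot be omitted]
\label{ex:sum}
Let $N=1$, $g(x)=x$, and $f(x)\propto(1+x^2)^{-3}$. Take a smooth, even, positive $\lambda$ with $1-c(x)=(\ln x)^{-1/2}$ for large $x$. There $1/\lambda(x)=2x(\ln x)^{3/2}$, so $f/\lambda^r$ is integrable on $\mathbb{R}$ for $r=2,3,4$. The left side of~\eqref{eq:tail} is $O(b^{-3})$, while $(1-c(b))^2=1/\ln b$. Thus all hypotheses of both theorems of~\cite{SMG} hold, and so does M4.

For large $K$ the last granular cell is $(a,a^4]$, where $a=e^{K^2/4}$. The event $a<X\le2a$ has probability $\asymp a^{-5}$, and on it the distance to the midpoint exceeds $a^4/4$. Hence $D_K$ is at least a constant times $a^3$, and $D_K\to\infty$.
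\end{ex}

\begin{ex}[M4 cannot be omitted]
\label{ex:overload}
Let $N=2$, and put $r_j=4^j$ and $t_j=16^{-j}$ for $j\ge1$. Give both coordinates a smooth positive point density $\lambda$ with
\[
1-c(r_j)=8t_j,\qquad\lambda=1\ \text{ on }J_j=[r_j,r_j+7t_j].
\]
This is possible because $8t_{j+1}<t_j$. Let $a_j$ be a continuous probability density supported where $2t_j\le1-c\le4t_j$. By the factor-of-two property, any granular cell meeting that support lies in $J_j$. Let $w(x)$ be the maximum of $1/\lambda$ on $B_1(x)$. Choose a positive, bounded, continuous density $a_0$ decaying so fast that $\int(w^2+x^2/d^2)a_0\,dx<\infty$. Set
\[
f(x)=\sum_{j\ge0}2^{-j-1}a_j(x_1)a_j(x_2),\qquad g(x)=\psi(\|x\|_2).
\]
Here $\psi$ is smooth, has bounded first and second derivatives, vanishes on $[0,1]$, and equals $r_j$ on $[r_j,2r_j]$.

Conditions MF1$'$ and MF2$'$ hold by construction. On $S_\kappa$, the quantity $K_n\Delta_n$ equals $1$ under each mixture component $j\ge1$ and is at most $w(x_n)$ under component $0$. Dominated convergence and~\eqref{eq:width} below give M3. Then MF3$'$ follows from continuity, boundedness of $\gamma_n$, and the Cauchy--Schwarz inequality.

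For MF4$'$, let $x$ lie in the support of component $j\ge1$, and let $0<b\le x_1$. Both $x$ and $(b,x_2)$ have norm in $[r_j,2r_j]$, so this component adds nothing to~\eqref{eq:tail}. The contribution of component $0$, divided by $(1-c(b))^2$, is at most
\[
C^2a_0(x_2)\int_b^\infty\frac{t^2a_0(t)}{d(t)^2}\,dt\longrightarrow0.
\]
The other tails are treated in the same way. So MF4$'$ holds, and it even holds uniformly in $x_2$ and after integration over $x_2$.

However, $\E[g(X)^2]\ge\sum_{j\ge1}2^{-j-1}16^j=\infty$, while $g(Q(X))$ takes finitely many values. Hence $D_\kappa=\infty$ for every $\kappa$.
\end{ex}

\section{Conclusions}
\label{sec:summary}

The DFSQ distortion formula is a first-order fact. After averaging over cells, it follows from differentiability at a single point and one passage to the limit under the integral. For every admissible system its right side is a lower bound for all decoders. The midpoint decoder attains that bound unless rare large errors carry a nonvanishing share of the scaled distortion. The hypotheses in~\cite{SMG} do not exclude this possibility, whereas those of Theorem~\ref{thm:mv} and Corollary~\ref{cor:env} do.

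\appendices

\section{Proof of Theorem~\ref{thm:uv}}
\label{app:uv}

We check M3 and M4 and apply Theorem~\ref{thm:mv}, whose proof does not use this appendix. By~\eqref{eq:width}, the variables $(K\Delta_1(X))^2\mathbf{1}\{X\in S_K\}$ converge almost surely to $\lambda^{-2}(X)$. By U3 they are bounded in $L^2$ and hence uniformly integrable, which gives M3. Taking $b=p_{K-1}$ in~\eqref{eq:tail} shows that the right overload cell contributes $o(K^{-2})$. The left cell is symmetric, which gives M4.

\section{Proof of Theorem~\ref{thm:mv}}
\label{app:mv}

We use dominated convergence with a varying bound~\cite{Pratt}. Suppose $0\le h_\kappa\le H_\kappa$, that $h_\kappa\to h$ and $H_\kappa\to H$ almost everywhere, and that $\int H_\kappa\to\int H<\infty$. Then $\int h_\kappa\to\int h$, by Fatou's lemma applied to $h_\kappa$ and to $H_\kappa-h_\kappa$.

\emph{The identity.} Let $I=(-\frac12,\frac12)^N$. For $x\in S_\kappa$ and $u\in I$, put
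\[
y=y(x,u)=Q(x)+\big(u_1\Delta_1(x),\ldots,u_N\Delta_N(x)\big),
\]
a point in the cell of $x$. For every measurable $\phi\ge0$,
\begin{equation}
\label{eq:identity}
\E[\phi(X);\,X\in S_\kappa]=\int_{S_\kappa}\int_I\phi(y)f(y)\,du\,dx.
\end{equation}
Indeed, on each cell the inner integral is the average of $\phi f$, and the outer integral multiplies it by the volume. We extend such integrands by zero to $S\times I$.

\emph{The pointwise limit.} Fix $u\in I$ and a point $x\in S$ at which $f$ is continuous, $g$ is differentiable, and $c_n'(x_n)=\lambda_n(x_n)>0$ for all $n$. Almost every $x$ qualifies. The cell of $x$ is eventually granular, and it shrinks to $x$ because each $c_n^{-1}$ is continuous. Since $1/(K_n\Delta_n(x))$ is the difference quotient of $c_n$ across an interval containing $x_n$,
\begin{equation}
\label{eq:width}
\kappa\Delta_n(x)\to\frac1{\alpha_n\lambda_n(x_n)}.
\end{equation}
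Thus $y$ and $Q(y)=Q(x)$ are both within $O(1/\kappa)$ of $x$. So $f(y)\to f(x)$, and differentiability of $g$ at $x$ gives
\begin{equation}
\label{eq:point}
\kappa e(y)=\sum_{n=1}^Ng_n(x)\,u_n\,\kappa\Delta_n(x)+o(1)\ \longrightarrow\ z(x,u):=\sum_{n=1}^N\frac{g_n(x)\,u_n}{\alpha_n\lambda_n(x_n)}.
\end{equation}

\emph{The integral.} By M2,
\[
\kappa^2e(y)^2f(y)\le C^2\sum_{n=1}^N(\kappa\Delta_n(y))^2f(y).
\]
Since $\Delta_n(y)=\Delta_n(x)$, the right side tends to $C^2\sum_n(\alpha_n\lambda_n(x_n))^{-2}f(x)$. By~\eqref{eq:identity} and M3, its integral tends to the finite integral of that limit. Dominated convergence, with~\eqref{eq:identity} and M4, now gives
\[
\lim_{\kappa\to\infty}\kappa^2D_\kappa=\int_S\int_Iz(x,u)^2f(x)\,du\,dx
=\sum_{n=1}^N\frac1{12\alpha_n^2}\E\left[\frac{g_n(X)^2}{\lambda_n(X_n)^2}\right]=L.
\]
The second equality holds because $\int_Iu_iu_j\,du$ is $1/12$ for $i=j$ and $0$ otherwise. The third follows by conditioning on $X_n$.

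\section{Proof of Theorem~\ref{thm:exact} and Its Corollaries}
\label{app:exact}

Equations~\eqref{eq:identity}--\eqref{eq:point} and the evaluation $\iint z^2f=L\in[0,\infty]$ use only M1.

For~\eqref{eq:lower}, put $y'=y(x,-u)$. Any decoder gives the same output at $y$ and $y'$. Average~\eqref{eq:identity} with its image under $u\mapsto-u$, and use $(a^2+b^2)/2\ge(a-b)^2/4$. This gives
\[
\kappa^2\E\big[|g(X)-\hat g_\kappa(Q(X))|^2\big]\ge\int_{S_\kappa}\int_I\frac{\kappa^2(e(y)-e(y'))^2}{4}\min\{f(y),f(y')\}\,du\,dx.
\]
By~\eqref{eq:point} the integrand tends to $z^2f$, and Fatou's lemma proves~\eqref{eq:lower}.

Next take $\phi=\min(\kappa^2e^2,T)$ in~\eqref{eq:identity}. The integrand is at most $Tf(y)$, which tends to $Tf(x)$ and has integral $T\Pr(X\in S_\kappa)\to T$. The overload cells add at most $T\Pr(X\notin S_\kappa)\to0$ to $\E[\phi(X)]$. Dominated convergence gives $\E[\phi(X)]\to\iint\min(z^2,T)f$, and therefore
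\[
\limsup_{\kappa\to\infty}\kappa^2D_\kappa=\iint\min(z^2,T)f+\limsup_{\kappa\to\infty}\E\big[(\kappa^2e(X)^2-T)^+\big].
\]
As $T\to\infty$ the right side tends to $L+\eta$, which proves the theorem.

For Corollary~\ref{cor:env}, take $t=Q(x)$ in~\eqref{eq:env}. Then $\kappa|e(X)|\le W(X)\sum_n\kappa/K_n$ almost surely, and the sum is bounded in $\kappa$. Hence $\eta=0$ and $\kappa^2D_\kappa$ is bounded.

For Corollary~\ref{cor:reg}, integrate the lower bound on $\lambda_n$ in~\eqref{eq:reg} between $x_n$ and $t_n\in B_n(x_n)$. This gives
\[
|x_n-t_n|\le A\big(1+1/\lambda_n(x_n)\big)\,|c_n(x_n)-c_n(t_n)|.
\]
By M2, \eqref{eq:env} holds with $W(x)=CA\max_n(1+1/\lambda_n(x_n))$, and $\E[W(X)^2]<\infty$ by hypothesis.

\end{document}
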